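\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\Q}{\mathbb{Q}} \nc{\Z}{\mathbb{Z}} \nc{\C}{\mathbb{C}} \nc{\K}{\mathbb{K}}
\nc{\bbI}{\mathbb{I}} \nc{\Ij}{\mathbb{I}^{\jmath}} \nc{\IIj}{\widehat{\mathbb{I}}^{\jmath}}
\nc{\U}{\mathbf{U}} \nc{\Uj}{\mathbf{U}^{\jmath}} \nc{\Ul}{\mathbf{U}(\mathfrak{l})}
\nc{\A}{\mathbf{A}} \nc{\bfa}{\mathbf{a}} \nc{\bfn}{\mathbf{n}}
\nc{\clB}{\mathcal{B}} \nc{\clL}{\mathcal{L}} \nc{\clF}{\mathcal{F}}
\nc{\clJ}{\mathcal{J}} \nc{\clX}{\mathcal{X}} \nc{\clE}{\mathcal{E}}
\nc{\Oj}{\mathcal{O}^{\jmath}_{\mathrm{int}}} \nc{\Pj}{P^{\jmath}_{\pi}}
\nc{\Hom}{\operatorname{Hom}} \nc{\End}{\operatorname{End}}
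\nc{\wtj}{\operatorname{wt}^{\jmath}}
\nc{\hf}{\frac{1}{2}} \nc{\inv}{^{-1}} \nc{\ol}{\overline} \nc{\ul}{\underline}
\nc{\lm}{\lambda} \nc{\vep}{\varepsilon} \nc{\vphi}{\varphi}
\nc{\etil}{\widetilde{e}} \nc{\ftil}{\widetilde{f}}
\nc{\Etil}{\widetilde{E}} \nc{\Ftil}{\widetilde{F}}

\title[Crystal bases for $(\U,\Uj)$ via the limit $p \to 0$]{Crystal bases for the quantum symmetric pair $(\U,\Uj)$ via the limit $p \to 0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Watanabe's theorems on the two-parameter coideal subalgebra $\Uj$ of type AIII: complete reducibility, the classification of irreducible modules, and the existence, uniqueness and tensor product property of $\jmath$-crystal bases. Setting $p=0$ turns a $\Uj$-module into a module over a quantum Levi subalgebra, and we show that every homomorphism between such limits lifts. The theorems then follow from their counterparts for ordinary quantum groups.
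\end{abstract}

\maketitle

\section{Introduction}
\subsection{The quantum symmetric pair $(\U,\Uj)$}
The quantum group $\U = U_q(\mathfrak{sl}_{2r+1})$ has a coideal subalgebra $\Uj$, depending on a second parameter $p$, which quantizes a conjugate of $\mathfrak{l} = \mathfrak{s}(\mathfrak{gl}_{r+1} \oplus \mathfrak{gl}_r)$ (\cite{Le99}, \cite{Ko14}). It is the Schur--Weyl partner of the Hecke algebra of type $B$ with parameters $(p,q)$ (\cite{BW18a}, \cite{BWW18}). Its generators, however, do not resemble the Chevalley generators of $\mathfrak{l}$, and only half of a Cartan subalgebra is visible among them. This is what makes its modules hard to study.

\subsection{Representation theory of $\Uj$}
Watanabe \cite{W20} introduced a category $\Oj$ of integrable $\Uj$-modules, together with Verma modules and $\jmath$-crystal bases. The definitions are recalled below. The two main results of \cite{W20} are as follows.

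\begin{Thm}\label{ThmA}
The category $\Oj$ is semisimple, and every irreducible object is the irreducible quotient of a Verma module. The irreducible objects correspond bijectively to pairs of partitions with at most $r+1$ and $r$ parts, up to adding the same integer to all $2r+1$ parts.
\end{Thm}

\begin{Thm}\label{ThmB}
An irreducible object of $\Oj$ has a $\jmath$-crystal basis, which is unique up to a scalar. Its graph is connected and has exactly one source.
\end{Thm}

They are accompanied by a tensor product theorem (see Remark \ref{axiom} for the axioms in the reducible case).

\begin{Thm}\label{ThmC}
If $(\clL,\clB)$ is a $\jmath$-crystal basis of $M \in \Oj$ and $(\clL',\clB')$ is a crystal basis of a finite-dimensional $\U$-module $N$, then $(\clL \otimes \clL',\clB \otimes \clB')$ is a $\jmath$-crystal basis of $M \otimes N$. In particular, $(\clL',\clB')$ is a $\jmath$-crystal basis of $N$.
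\end{Thm}

The proofs in \cite{W20} start from an explicit study of the case $r=1$ (for which see also \cite{AKR17}). They continue with a braid group action and several identities in $\Uj$ for which computer verification is suggested. The existence statements rest on Kazhdan--Lusztig bases with unequal parameters and on the description of left cells by Bonnaf\'e and Iancu \cite{BI03}. The sequel \cite{W21a} also relies on cells. In \cite{W21b}, irreducible modules are classified by means of a triangular decomposition and the classical limit. Recently L.~Wang \cite{Wa26} has shortened the computations with Cartan elements in that approach, and has shown that finite-dimensional irreducible weight modules are quotients of Verma modules.

\subsection{The limit $p \to 0$}
We prove the three theorems without commuting any root vectors, and without braid group actions, Hecke algebras or cells. The only facts about $\Uj$ that we quote are its Serre-type relations and the coideal property. Everything else that we quote is standard theory of quantum groups. There are three steps.
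\begin{enumerate}
\item Every vector of an integrable $\Uj$-module lies in a homomorphic image of a finite-dimensional $\U$-module. Orthogonal complements then give complete reducibility.
\item If $M$ is a $\Uj$-submodule of a $\U$-module, its limit $\ol{M}$ at $p=0$ is a module over the Levi subalgebra $\Ul$. Every $\Ul$-homomorphism between such limits lifts, since by duality it is enough to count invariant linear forms.
\item Hence $M \mapsto \ol{M}$ matches the irreducible modules, and a $\jmath$-crystal basis of $M$ is obtained by pulling back Kashiwara's crystal basis of $\ol{M}$.
\end{enumerate}

Step (1) is not new. Watanabe \cite{W24} found a presentation, for general quantum symmetric pairs, of which Proposition \ref{universal} is a special case up to conventions. He also showed that irreducible integrable modules occur in finite-dimensional $\U$-modules. We include a direct proof for our case. The use of a contravariant form goes back to Letzter (see \cite{Le02}, and \cite[Proposition 4.6]{BW18b}).

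The degeneration of coideals of type AIII to a Levi subalgebra, and the fact that both have the classical spherical representations, are known from harmonic analysis on quantum Grassmannians (\cite{NDS97}, \cite{DS99}). Crystals of type $A_r \times A_{r-1}$ already appear in the combinatorics of \cite{W20}, and $\Ul$ appears in \cite{W21a}. Our contribution is to turn the degeneration into the lifting statement of Proposition \ref{lifting}, and to derive the classification and the crystal basis theory from it.

\subsection{Organization of the paper}
Part \ref{part1} proves Theorem \ref{ThmA}. Section \ref{basics} fixes notation, Section \ref{reducibility} treats complete reducibility, and Section \ref{limit} studies the limit $p \to 0$. Part \ref{part2} is about crystal bases. We construct them in Section \ref{quasi}, and prove Theorems \ref{ThmB} and \ref{ThmC} in Section \ref{jcry}. Appendix \ref{appx} compares our normalizations with those of \cite{W20}.

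\part{Irreducible modules over $\Uj$}\label{part1}
Let $p,q$ be independent indeterminates. Put $\Bbbk = \Q(q)$ and $\K = \Bbbk(p)$, and let $R \subset \K$ be the discrete valuation ring of functions regular at $p=0$.

\section{Basics of $\U$ and $\Uj$}\label{basics}
\subsection{The quantum group $\U$}
Fix $r \geq 1$. Put $\Ij = \{1,\ldots,r\}$, $\ul{i} = i - \hf$, and $\bbI = \{ \pm\ul{i} \mid i \in \Ij \}$. Let $\epsilon_{-r},\ldots,\epsilon_r$ be the orthonormal basis of $\Z^{2r+1}$. The simple roots are $\alpha_j = \epsilon_{j-\hf} - \epsilon_{j+\hf}$ for $j \in \bbI$, and the weight lattice is $\Lambda = \Z^{2r+1}/\Z(1,\ldots,1)$. Let $\U_\Bbbk = U_q(\mathfrak{sl}_{2r+1})$ be the quantum group over $\Bbbk$, with the usual generators $E_j,F_j,K_j^{\pm1}$ and with
\[
\Delta(E_j) = 1 \otimes E_j + E_j \otimes K_j\inv, \quad \Delta(F_j) = F_j \otimes 1 + K_j \otimes F_j, \quad \Delta(K_j) = K_j \otimes K_j.
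\]
Put $\U = \K \otimes_\Bbbk \U_\Bbbk$. Omitting $E_{\hf}$ and $F_{\hf}$ from the generators of $\U_\Bbbk$ gives a Hopf subalgebra $\Ul$ over $\Bbbk$. It is a quantum group of type $A_r \times A_{r-1}$ with weight lattice $\Lambda$. We write $[n]$ for quantum integers and $x^{(n)} = x^n/[n]!$.

Modules over $\U$, $\U_\Bbbk$ and $\Ul$ are always finite-dimensional with weights in $\Lambda$. Let $\clF$ be the free $\K$-algebra on letters $t_j$, $j \in \bbI$, graded by length. Its \emph{Serre polynomials} are
\[
t_jt_l - t_lt_j \quad (|j-l|>1), \qquad t_j^2t_l - [2]t_jt_lt_j + t_lt_j^2 \quad (|j-l|=1).
\]
We use the following standard facts. See \cite[Chapters 4, 5]{J96} for the first two, and \cite[\S 2.5, Proposition 5.1.1]{K91} for the third.
\begin{enumerate}
\item[(Q1)] Modules over $\U$, $\U_\Bbbk$ and $\Ul$ are completely reducible. The irreducible ones are defined over $\Bbbk$, have only scalar endomorphisms, and have the same classification and characters as in the classical case.
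\item[(Q2)] For $\bfn \in \Z_{\geq 0}^{\bbI}$, let $V(\bfn)$ be the irreducible $\U$-module generated by a vector $\xi$ with $F_j\xi = 0$ and $K_j\xi = q^{-n_j}\xi$. The map $\clF \to V(\bfn)$, $P \mapsto P(E)\xi$, is onto. Its kernel is spanned by the elements $w\Sigma w'$ and $wt_j^{n_j+1}$, where $w,w'$ are words and $\Sigma$ is a Serre polynomial.
\item[(Q3)] Let $\tau$ be the anti-involution with $\tau(E_j) = qF_jK_j\inv$, $\tau(F_j) = q\inv K_jE_j$ and $\tau(K_j) = K_j$. Every $\U_\Bbbk$-module has a symmetric bilinear form such that $(xm,m') = (m,\tau(x)m')$, and $(m,m) \neq 0$ for $m \neq 0$.
\end{enumerate}

\subsection{The algebra $\Uj$ and the category $\Oj$}
Put $c_{\hf} = p\inv$, $c_{-\hf} = pq\inv$, and $c_j = 1$ for the other $j \in \bbI$. The subalgebra $\Uj = \Uj_r$ of $\U$ is generated by
\[
x_j = E_j + c_jF_{-j}K_j\inv \quad (j \in \bbI), \qquad k_i^{\pm1} = (K_{\ul{i}}K_{-\ul{i}}\inv)^{\pm1} \quad (i \in \Ij).
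\]
The generators of \cite{W20} are $e_i = x_{\ul{i}}$ and $f_i = x_{-\ul{i}}$. We have $\Delta(\Uj) \subset \Uj \otimes \U$. The $x_j$ annihilate all Serre polynomials, with the following exceptions (\cite{Le99}, \cite[\S 7]{Ko14}, \cite{BWW18}):
\begin{equation}\label{relations}
\begin{aligned}
e_if_i - f_ie_i &= (k_i - k_i\inv)/(q-q\inv) \qquad (i \geq 2), \\
e_1^2f_1 - [2]e_1f_1e_1 + f_1e_1^2 &= -[2]\,e_1(pqk_1 + p\inv q\inv k_1\inv), \\
f_1^2e_1 - [2]f_1e_1f_1 + e_1f_1^2 &= -[2]\,(pqk_1 + p\inv q\inv k_1\inv)f_1.
\end{aligned}
\end{equation}
Outside the appendix, all that matters is that the right-hand sides have smaller degree in the $x_j$ than the left-hand sides.

A vector $m$ of a $\Uj$-module has \emph{$\jmath$-weight} $\bfa \in \Z^r$ if $k_im = q^{a_i}m$ for all $i$. A vector of weight $\lm \in \Lambda$ has $\jmath$-weight $\wtj(\lm)$, where
\[
\wtj(\lm)_i = (\lm_{i-1} + \lm_{-(i-1)}) - (\lm_i + \lm_{-i}).
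\]
The elements $\gamma_i = \wtj(\alpha_{\ul{i}}) = -\wtj(\alpha_{-\ul{i}})$ are linearly independent, and $e_i,f_i$ shift $\jmath$-weights by $\gamma_i,-\gamma_i$. We write $\bfa \geq \bfa'$ if $\bfa - \bfa' \in \sum_i \Z_{\geq 0}\gamma_i$.

\begin{defi}
A $\Uj$-module is \emph{integrable} if it is the sum of its $\jmath$-weight spaces and every $x_j$ is locally nilpotent on it. It belongs to $\Oj$ if, in addition, its $\jmath$-weight spaces are finite-dimensional and each of its $\jmath$-weights lies below a member of some fixed finite set.
\end{defi}

Every $\U$-module $N$ will come with a $\Bbbk$-form $\ol{N}$, so that $N = \K \otimes_\Bbbk \ol{N}$. Put $N_R = R \otimes_\Bbbk \ol{N}$. An \emph{embedded module} is a $\Uj$-submodule $M$ of such an $N$. It belongs to $\Oj$. We put
\[
M_R = M \cap N_R, \qquad \ol{M} = M_R/pM_R \subset \ol{N}.
\]
Then $M_R$ is free over $R$ of rank $\dim M$. The projections to $\jmath$-weight spaces are polynomials in the $k_i$ over $\Bbbk$, so $M$ and $\ol{M}$ have the same $\jmath$-weight multiplicities.

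\section{Complete reducibility}\label{reducibility}
\subsection{A universal property of $V(\bfn)$}
The $\jmath$-weight of $\xi \in V(\bfn)$ has coordinates $n_{-\ul{i}} - n_{\ul{i}}$.

\begin{prop}[cf.\ \cite{W24}]\label{universal}
We have $V(\bfn) = \Uj\xi$. Let $m$ be a vector of a $\Uj$-module $M$ which has the same $\jmath$-weight as $\xi$ and satisfies $x_j^{n_j+1}m = 0$ for all $j$. Then there is a $\Uj$-homomorphism $V(\bfn) \to M$ sending $\xi$ to $m$.
\end{prop}

\begin{proof}
Write $V(\bfn) = \clF/\clJ$ as in (Q2), and grade it by length. The operator $E_j$ raises the degree by one and $F_{-j}K_j\inv$ lowers it by one. Hence, for a word $w$ of length $d$, the vectors $w(x)\xi$ and $w(E)\xi$ agree up to terms of degree less than $d$. Induction on $d$ gives $\Uj\xi = V(\bfn)$.

Since $F_{-j}$ commutes with $E_j$ and kills $\xi$, we have $x_j^s\xi = E_j^s\xi$ for all $s$. So $z = (\xi,m) \in V(\bfn) \oplus M$ is a $\jmath$-weight vector killed by every $x_j^{n_j+1}$. Let $Z_d$ be the span of the $w(x)z$ with $w$ of length at most $d$, and put $Z_{-1}=0$. These spaces are stable under the $k_i^{\pm1}$, and their union is $\Uj z$. By (Q2) and \eqref{relations}, $P(x)z \in Z_{d-1}$ whenever $P \in \clJ$ is homogeneous of degree $d$. Therefore
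\[
\dim \Uj z = \sum_d \dim Z_d/Z_{d-1} \leq \sum_d \dim (\clF/\clJ)_d = \dim V(\bfn).
\]
The first projection $\Uj z \to V(\bfn)$ is onto, hence an isomorphism. Compose its inverse with the second projection.
\end{proof}

\subsection{Orthogonal complements}
\begin{lem}\label{split}
Let $M' \subset M$ be $\Uj$-submodules of a $\U$-module $N$. There is a $\Uj$-submodule $M''$ such that $M = M' \oplus M''$ and $M_R = M'_R \oplus M''_R$.
\end{lem}

\begin{proof}
Extend the form (Q3) from $\ol{N}$ to $N$. From $c_jc_{-j} = q^{(\alpha_j,\alpha_{-j})}$ we get
\[
\tau(x_j) = qF_jK_j\inv + q\inv c_jK_j\inv K_{-j}E_{-j} = q\inv c_jK_j\inv K_{-j}\,x_{-j}.
\]
Thus $\tau$ preserves $\Uj$, and $M'' = M \cap (M')^\perp$ is a submodule. By (Q3) the form is nondegenerate on $\ol{M'}$, so the Gram matrix of an $R$-basis of $M'_R$ is invertible over $R$. Hence the orthogonal projection onto $M'$ exists and maps $N_R$ into $M'_R$.
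\end{proof}

\begin{theo}\label{semisimple}
Every integrable $\Uj$-module is a direct sum of irreducible modules, each of which is isomorphic to an embedded module.
\end{theo}

\begin{proof}
Let $m$ be a vector of $\jmath$-weight $\bfa$. Take $n_{\ul{i}} = n$ and $n_{-\ul{i}} = n + a_i$ with $n$ large. By Proposition \ref{universal}, $\Uj m$ is a quotient of $V(\bfn)$, which is completely reducible by Lemma \ref{split}. So the module is a sum, and hence a direct sum, of irreducible modules of the stated kind.
\end{proof}

\section{The limit $p \to 0$ and the irreducible modules}\label{limit}
\subsection{The limit of $\Uj$}
\begin{lem}\label{generation}
Let $N$ be a $\U$-module. The elements $pe_1$, $f_1$, the $e_i,f_i$ with $i \geq 2$, and all $k_i^{\pm1}$ preserve $N_R$. The algebra $\clE$ that they generate in $\End_\Bbbk(\ol{N})$ is the image of $\Ul$. In particular, $\ol{M}$ is a $\Ul$-module for every embedded module $M$.
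\end{lem}

\begin{proof}
The elements $pe_1$ and $f_1$ are regular at $p=0$, with values $F_{-\hf}K_{\hf}\inv$ and $E_{-\hf}$. The other listed elements lie in $\Ul$. So $\clE$ is contained in the image of $\Ul$.

Let $j = \ul{i}$, and suppose that $\clE$ contains $E_{-j}$ and $F_{-j}K_j\inv$, as it does for $i=1$. Then it contains
\[
E_{-j} \cdot F_{-j}K_j\inv - q^{(\alpha_j,\alpha_{-j})}F_{-j}K_j\inv \cdot E_{-j} = k_i\inv\,\frac{1 - K_{-j}^{-2}}{q-q\inv},
\]
and hence $K_{-j}^{-2}$. Since $K_{-j}$ is diagonalizable with eigenvalues in $q^{\Z}$, the operators $K_{-j}^{\pm1}$ are polynomials in $K_{-j}^{-2}$. So $\clE$ contains $K_{-j}^{\pm1}$, $K_j^{\pm1}$ and $F_{-j}$. If $i<r$, conjugation by $K_{-j}$ multiplies the four summands in
\[
e_{i+1} = E_{j+1} + F_{-j-1}K_{j+1}\inv, \qquad f_{i+1} = E_{-j-1} + F_{j+1}K_{-j-1}\inv
\]
by $1,q,q\inv,1$, respectively. Hence all four belong to $\clE$. By induction on $i$, $\clE$ contains all generators of $\Ul$.
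\end{proof}

\subsection{Lifting of homomorphisms}
We first compare invariant linear forms. The fields $\K$ and $\Bbbk$ are modules through the counit.

\begin{lem}\label{invariants}
For every $\U$-module $N$, we have $\dim \Hom_{\Ul}(\ol{N},\Bbbk) \leq \dim \Hom_{\Uj}(N,\K)$.
\end{lem}

\begin{proof}
We may take $N = V(\bfn)$. By Proposition \ref{universal}, the right-hand side is $1$ if $n_j = n_{-j}$ for all $j$, and $0$ otherwise.

The left-hand side is determined by characters. By (Q1), it is the dimension of the space of $\mathfrak{l}$-invariant linear forms on the corresponding irreducible module $W$ of $\mathfrak{g} = \mathfrak{sl}_{2r+1}(\C)$. We bound it by the usual argument for the easy half of the Cartan--Helgason theorem.

The antidiagonal permutation matrix $J$ has eigenspaces of dimensions $r+1$ and $r$. So we may replace $\mathfrak{l}$ by its conjugate $\mathfrak{k} = \{ y \in \mathfrak{g} \mid JyJ = y \}$. If $y$ is strictly upper triangular, then $JyJ$ is lower triangular and $y + JyJ \in \mathfrak{k}$. Thus $\mathfrak{g} = \mathfrak{k} + \mathfrak{b}^-$, and the lowest weight vector generates $W$ over $\mathfrak{k}$. An invariant form is therefore determined by its value on this vector. Finally, $\mathfrak{k}$ contains the differences of coroots $\alpha_j^\vee - \alpha_{-j}^\vee$, so this value vanishes unless $n_j = n_{-j}$ for all $j$.
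\end{proof}

\begin{prop}\label{lifting}
Let $M \subset N$ and $M' \subset N'$ be embedded modules. Every $\Ul$-homomorphism $\ol{M} \to \ol{M'}$ is the reduction of a $\Uj$-homomorphism $M \to M'$ which maps $M_R$ into $M'_R$. Moreover,
\[
\dim_\K \Hom_{\Uj}(M,M') = \dim_\Bbbk \Hom_{\Ul}(\ol{M},\ol{M'}).
\]
\end{prop}

\begin{proof}
The $\Uj$-homomorphisms $\phi$ with $\phi(M_R) \subset M'_R$ form a free $R$-module $H$ of rank $\dim \Hom_{\Uj}(M,M')$. The reduction of $\phi$ is $\Ul$-linear by Lemma \ref{generation}, applied to $N \oplus N'$. If it vanishes, then $p\inv\phi \in H$. We thus have an injection
\[
H/pH \longrightarrow \Hom_{\Ul}(\ol{M},\ol{M'}),
\]
and we must show that it is onto. By Lemma \ref{split}, we may assume $M=N$ and $M'=N'$.

Choose a $\U$-module $X$ with $\ol{N'} \simeq \ol{X}^*$. Let $\mathrm{ev} : N' \otimes X \to \K$ and $\mathrm{coev} : \K \to X \otimes N'$ be the canonical $\U$-homomorphisms. As $\Uj$ is a right coideal, $\phi \otimes 1$ is $\Uj$-linear whenever $\phi$ is. So the mutually inverse maps $\phi \mapsto \mathrm{ev} \circ (\phi \otimes 1)$ and $\psi \mapsto (\psi \otimes 1) \circ (1 \otimes \mathrm{coev})$ give
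\[
\Hom_{\Uj}(N,N') \simeq \Hom_{\Uj}(N \otimes X,\K).
\]
In the same way, $\Hom_{\Ul}(\ol{N},\ol{N'}) \simeq \Hom_{\Ul}(\ol{N} \otimes \ol{X},\Bbbk)$. By Lemma \ref{invariants} for $N \otimes X$, the target of our injection has dimension at most that of its source.
\end{proof}

\subsection{Classification}
Let $\Pj$ be the set of $\lm \in \Lambda$ such that
\[
\lm_0 \geq \lm_{-1} \geq \cdots \geq \lm_{-r}, \qquad \lm_1 \geq \cdots \geq \lm_r.
\]
This is the parameter set in Theorem \ref{ThmA}. It also indexes the irreducible $\Ul$-modules. Namely, $S(\lm)$ is generated by a vector of weight $\lm$ which is killed by the $F_{-\ul{i}}$ for $i \geq 1$ and by the $E_{\ul{i}}$ for $i \geq 2$.

\begin{lem}\label{extreme}
The module $S(\lm)$ has a greatest and a least $\jmath$-weight, each of multiplicity one. The greatest is $\wtj(\lm)$, and the two together determine $\lm$.
\end{lem}

\begin{proof}
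The module is obtained from its generator by applying the $E_{-\ul{i}}$ for $i \geq 1$ and the $F_{\ul{i}}$ for $i \geq 2$. These lower the $\jmath$-weight by $\gamma_i$, so $\wtj(\lm)$ is greatest and has multiplicity one. Likewise $\wtj(\lm^*)$ is least and has multiplicity one, where $\lm^*$ is the image of $\lm$ under the longest element of the Weyl group of $\mathfrak{l}$. Reading indices modulo $2r+1$, we have $\lm^*_s = \lm_{r+1-s}$.

Suppose that $\delta \in \Z^{2r+1}$ satisfies $\wtj(\delta) = \wtj(\delta^*) = 0$. This says that $\delta_s + \delta_{-s}$ and $\delta_s + \delta_{1-s}$ are independent of $s$. Then so is $\delta_{1-s} - \delta_{-s}$. These differences sum to zero, so $\delta = 0$ in $\Lambda$.
\end{proof}

\begin{theo}\label{classification}
If $L$ is an irreducible embedded module, then $\ol{L}$ is irreducible and $\End_{\Uj}(L) = \K$. The assignment $L \mapsto \ol{L}$ is a bijection between the isomorphism classes of irreducible integrable $\Uj$-modules and those of irreducible $\Ul$-modules.
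\end{theo}

\begin{proof}
Write $\ol{L} = S_1 \oplus \cdots \oplus S_t$ with irreducible summands. The algebra $D = \End_{\Uj}(L)$ is a division algebra, and $\dim D = \dim \End_{\Ul}(\ol{L}) \geq t$ by Proposition \ref{lifting}. Every $\jmath$-weight space of $L$ is a vector space over $D$, so every $\jmath$-weight of $\ol{L}$ has multiplicity at least $\dim D$.

By Lemma \ref{extreme}, the multiplicity of a maximal $\jmath$-weight of $\ol{L}$ is the number of summands for which it is the greatest one. Hence this multiplicity is $t$, we have $\dim D = t$, and all summands have the same greatest $\jmath$-weight. For the same reason they have the same least $\jmath$-weight, so they are isomorphic. Then $\dim D = t^2$, which forces $t=1$.

By Theorem \ref{semisimple} and Proposition \ref{lifting}, the assignment is well defined and injective on isomorphism classes. Given $\lm \in \Pj$, let $N$ be the irreducible $\U$-module with extremal weight $\lm$. The extremal vector generates a copy of $S(\lm)$ in $\ol{N}$. By Lemma \ref{split}, $\ol{N}$ is a direct sum of modules $\ol{L}$ with $L$ irreducible, and one of them must be isomorphic to $S(\lm)$.
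\end{proof}

For each $\lm \in \Pj$, we fix an embedded module $L(\lm)$ with $\ol{L(\lm)} = S(\lm)$.

\subsection{Verma modules}
We recall the definition from \cite[\S 2]{W20}. Take a convex order on the positive roots $\epsilon_s - \epsilon_t$ in which those with $s+t<0$ come first and those with $s+t>0$ come last. Substituting $x_j$ for $E_j$ in Lusztig's root vectors gives elements $x_{s,t} \in \Uj$. The element $x_{s,t}$ shifts $\jmath$-weights by $\wtj(\epsilon_{|s|} - \epsilon_{|t|})$, which is positive, zero or negative according to the sign of $s+t$. For $\bfa \in \Z^r$ and $H'_1,\ldots,H'_r \in \K$, the \emph{Verma module} is the quotient of $\Uj$ by the left ideal generated by
\[
x_{s,t} \quad (s+t>0), \qquad x_{-i,i} - H'_i, \qquad k_i - q^{a_i} \quad (i \in \Ij).
\]
By \eqref{relations} and the PBW theorem for $\U$ \cite[Chapter 8]{J96}, the ordered monomials in the $x_{s,t}$ span $\Uj$ over $\K[k_1^{\pm1},\ldots,k_r^{\pm1}]$. So the generator of a Verma module spans its $\jmath$-weight space, and there is at most one irreducible quotient.

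\begin{proof}[Proof of Theorem \ref{ThmA}]
Semisimplicity and the parametrization are Theorems \ref{semisimple} and \ref{classification}. By Lemma \ref{extreme}, $L(\lm)$ has a greatest $\jmath$-weight, whose weight space is a line. This line is killed by the $x_{s,t}$ with $s+t>0$ and is preserved by the $x_{-i,i}$. Hence $L(\lm)$ is a quotient of a Verma module.
\end{proof}

\part{Crystal bases for $\Uj$}\label{part2}
\section{Quasi-$\jmath$-crystal bases}\label{quasi}
\subsection{Crystal bases and Kashiwara operators}\label{operators}
Let $\A_0 \subset \Bbbk$ be the ring of functions regular at $q=0$, and put
\[
\A = \{ h \in R \mid h|_{p=0} \in \A_0 \}.
\]
This is a valuation ring of $\K$ with maximal ideal $q\A$ and residue field $\Q$. Note that $pR \subset q\A$.

We write $\Etil_j,\Ftil_j,\vep_j,\vphi_j$ for the structure maps of ordinary crystal bases. We use Kashiwara's theorems \cite[Theorems 1--3]{K91} for $\U_\Bbbk$ and its Levi subalgebras.
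\begin{enumerate}
\item[(K1)] An irreducible module has a crystal basis, generated from its highest element by the $\Ftil_j$. A module with a crystal basis is isomorphic to a direct sum of irreducible modules with these crystal bases.
\item[(K2)] A tensor product of crystal bases is a crystal basis. On $b_1 \otimes b_2$, the operator $\Ftil_j$ acts on $b_1$ if $\vphi_j(b_1) > \vep_j(b_2)$, and $\Etil_j$ acts on $b_1$ if $\vphi_j(b_1) \geq \vep_j(b_2)$. Otherwise they act on $b_2$.
\end{enumerate}
If $u$ is a highest weight vector of the $(l+1)$-dimensional irreducible $U_q(\mathfrak{sl}_2)$-module, then
\begin{equation}\label{flip}
E^{(n)}F^{(l)}u = F^{(l-n)}u \qquad (0 \leq n \leq l).
\end{equation}
So exchanging the roles of $E$ and $F$ merely exchanges $\Etil$ and $\Ftil$.

Let $M$ be an integrable $\Uj$-module and $i \in \Ij$. Under $e_i,f_i,k_i^{\pm1}$, it is a direct sum of irreducible modules. Each has a basis $v,f_iv,\ldots,f_i^{(l)}v$, where $v$ is an eigenvector of $k_i$ and $e_iv = 0 = f_i^{l+1}v$. For $i \geq 2$ this is the theory of $U_q(\mathfrak{sl}_2)$.

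For $i=1$, apply Theorems \ref{semisimple} and \ref{classification} to $\Uj_1 \subset U_q(\mathfrak{sl}_3)$. If $L$ is an irreducible embedded $\Uj_1$-module, then $\ol{L}$ has a basis $E_{-\hf}^{(n)}\ol{v}$, $0 \leq n \leq l$, with $F_{-\hf}\ol{v} = 0$. Lift $\ol{v}$ to an eigenvector $v \in L_R$ of $k_1$. Then $e_1v = 0 = f_1^{l+1}v$ for weight reasons, and
\begin{equation}\label{string}
\text{the $f_1^{(n)}v$ reduce to the $E_{-\hf}^{(n)}\ol{v}$, and so form an $R$-basis of $L_R$.}
\end{equation}

For every $i \in \Ij$, the Kashiwara operators are defined on these bases by
\[
\ftil_i(f_i^{(n)}v) = f_i^{(n+1)}v, \qquad \etil_i(f_i^{(n)}v) = f_i^{(n-1)}v \qquad (0 \leq n \leq l,\ f_i^{(-1)} = 0).
\]
The irreducible summands have only scalar endomorphisms. Hence these operators do not depend on the decomposition, and they commute with all $\Uj$-homomorphisms.

\begin{defi}\label{defquasi}
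A \emph{quasi-$\jmath$-crystal basis} of $M$ is a pair $(\clL,\clB)$ with the following properties, where $i$ runs through $\Ij$.
\begin{enumerate}
\item[(B1)] $\clL$ is a free $\A$-submodule of $M$ with $\K \otimes_\A \clL = M$, and is graded by $\jmath$-weights.
\item[(B2)] $\clB$ is a $\Q$-basis of $\clL/q\clL$ consisting of homogeneous elements.
\item[(B3)] $\etil_i$ and $\ftil_i$ preserve $\clL$ and $\clB \sqcup \{0\}$.
\item[(B4)] For $b,b' \in \clB$, the equations $\ftil_ib = b'$ and $\etil_ib' = b$ are equivalent.
\end{enumerate}
\end{defi}

\subsection{Pulling back crystal bases}
Let $M$ be an embedded module, and $(\ol{\clL},\clB)$ a crystal basis of the $\Ul$-module $\ol{M}$. Let $\clL$ be the inverse image of $\ol{\clL}$ in $M_R$. Any lift to $M_R$ of an $\A_0$-basis of $\ol{\clL}$ is an $R$-basis of $M_R$, and hence an $\A$-basis of $\clL$. In particular, $\clL/q\clL = \ol{\clL}/q\ol{\clL}$. We call $(\clL,\clB)$ the \emph{pull-back} of $(\ol{\clL},\clB)$.

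\begin{prop}\label{pullback}
The pull-back is a quasi-$\jmath$-crystal basis of $M$. On $\clB$ we have $\ftil_1 = \Etil_{-\hf}$ and $\etil_1 = \Ftil_{-\hf}$, and for $i \geq 2$,
\begin{equation}\label{rule}
\ftil_ib = \begin{cases} \Etil_{-\ul{i}}b & \text{if } \vep_{-\ul{i}}(b) > \vep_{\ul{i}}(b), \\ \Ftil_{\ul{i}}b & \text{otherwise}, \end{cases}
\qquad
\etil_ib = \begin{cases} \Ftil_{-\ul{i}}b & \text{if } \vep_{-\ul{i}}(b) \geq \vep_{\ul{i}}(b), \\ \Etil_{\ul{i}}b & \text{otherwise}. \end{cases}
\end{equation}
\end{prop}

\begin{proof}
Conditions (B1) and (B2) are clear. It is enough to show that $\etil_i,\ftil_i$ preserve $M_R$, and to check the remaining assertions for their reductions on $\ol{M}$.

Let $i=1$, and view $M$ as an embedded $\Uj_1$-module. By Lemma \ref{split}, $M_R$ is a direct sum of lattices $L_R$ as in \eqref{string}. So $\ftil_1$ and $\etil_1$ preserve $M_R$. By \eqref{flip}, they reduce to $\Etil_{-\hf}$ and $\Ftil_{-\hf}$.

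Let $i \geq 2$ and $j = \ul{i}$. The elements $e_i,f_i,k_i$ do not involve $p$. On the ambient module $N$, the operators $\etil_i,\ftil_i$ are therefore scalar extensions of the Kashiwara operators of this triple on $\ol{N}$. They preserve $N_R$ and $M$, hence $M_R$. Now
\[
e_i = E_j + F_{-j}K_j\inv, \qquad f_i = E_{-j} + K_{-j}\inv F_j, \qquad k_i = K_{-j}\inv K_j
\]
is the coproduct of the commuting triples $(F_{-j},E_{-j},K_{-j}\inv)$ and $(E_j,F_j,K_j)$, in this order. By (K1) in type $A_1 \times A_1$ and \eqref{flip}, $(\ol{\clL},\clB)$ is a direct sum of tensor products of crystal bases for these two triples. The assertions are now (K2) for $\mathfrak{sl}_2$.
\end{proof}

Let $(\clL(\lm),\clB(\lm))$ be the pull-back to $L(\lm)$ of a crystal basis of $S(\lm)$. Thus $\clB(\lm)$ is the product of an irreducible crystal of type $A_r$ and one of type $A_{r-1}$. By \cite{KN94}, it may be viewed as a set of pairs of semistandard tableaux. Let $b_\lm$ be its element of weight $\lm$.

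We call a pair $(\clL,\clB)$ in a $\Uj$-module \emph{standard} if some $\Uj$-isomorphism carries it to a direct sum of pairs $(\clL(\lm),\clB(\lm))$.

\begin{prop}\label{standard}
Every pull-back is standard.
\end{prop}

\begin{proof}
By (K1), there is a direct sum $M'$ of modules $L(\lm)$ and a $\Ul$-isomorphism $\ol{M} \to \ol{M'}$ matching the crystal bases. Lift it by Proposition \ref{lifting}. The lift is an isomorphism $M_R \to M'_R$ by Nakayama's lemma, so it matches the pull-backs.
\end{proof}

\section{$\jmath$-crystal bases}\label{jcry}
\subsection{Definition and existence}
The operators $\etil_i,\ftil_i$ need not connect $\clB(\lm)$. For this reason further operators, with labels $2',\ldots,r'$, are introduced in \cite[\S 7.7]{W20}. Put $\IIj = \Ij \sqcup \{2',\ldots,r'\}$.

For each $b \in \clB(\lm)$, choose a $\jmath$-weight vector $G(b) \in \clL(\lm)$ representing $b$. These vectors form an $\A$-basis of $\clL(\lm)$. \emph{Our proofs work for every such choice.} The choice made in \cite{W20} comes from a Kazhdan--Lusztig basis, and is a special case by Appendix \ref{KL}. For $2 \leq i \leq r$, define linear operators on $L(\lm)$ by
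\begin{align*}
\etil_{i'}G(b) &= \begin{cases} G(\Etil_{\ul{i}}b) & \text{if $\etil_sb = 0$ for $1 \leq s<i$ and $\Etil_{\ul{s}}b = 0$ for $2 \leq s<i$}, \\ 0 & \text{otherwise}, \end{cases} \\
\ftil_{i'}G(b) &= \begin{cases} G(b') & \text{if $\etil_{i'}G(b') = G(b)$ for some (necessarily unique) $b'$}, \\ 0 & \text{otherwise}, \end{cases}
\end{align*}
where $G(0) = 0$. By Part \ref{part1}, every $M \in \Oj$ has a canonical decomposition
\begin{equation}\label{isotypic}
M = \bigoplus_{\lm \in \Pj} L(\lm) \otimes X_\lm, \qquad X_\lm = \Hom_{\Uj}(L(\lm),M), \quad \dim X_\lm < \infty.
\end{equation}
We let $\etil_{i'},\ftil_{i'}$ act on the first tensor factors, as $\etil_i,\ftil_i$ do.

\begin{defi}
A \emph{$\jmath$-crystal basis} is a pair $(\clL,\clB)$ satisfying (B1)--(B4) for all $i \in \IIj$. Its graph has an arrow $b \to \ftil_ib$ whenever $\ftil_ib \neq 0$. A \emph{source} is an element of $\clB$ killed by all $\etil_i$, $i \in \IIj$. We put $\vphi_i(b) = \max\{ n \mid \ftil_i^nb \neq 0 \}$ for $i \in \IIj$.
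\end{defi}

\begin{rem}\label{axiom}
In \cite{W20}, condition (B4) is not written out for the primed labels. We prove Theorem \ref{ThmB} under both readings: our basis satisfies (B4), and the proof of its uniqueness does not assume it.

For reducible modules, and so in Theorem \ref{ThmC}, we do assume (B4). It is tacitly needed in \cite[\S 7.7]{W20}, where every $\jmath$-crystal basis is asserted to be standard. Indeed, let $r=2$, and let $\lm,\mu$ be given by the pairs of partitions $(1,1,0;1,0)$ and $(1,1,1;0,0)$. In $\clB(\lm) \sqcup \clB(\mu)$, one can replace $b_\mu$ by $b_\mu + \ftil_{2'}b_\lm$ without violating any condition other than (B4) for $2'$.
\end{rem}

\begin{prop}\label{existence}
The pair $(\clL(\lm),\clB(\lm))$ is a $\jmath$-crystal basis, and the following hold.
\begin{enumerate}
\item Its only source is $b_\lm$. Every $b \in \clB(\lm)$ equals $w_bb_\lm$ for some monomial $w_b$ in the $\ftil_i$, $i \in \IIj$.
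\item The $\jmath$-weight of $b_\lm$ and the numbers $\vphi_i(b_\lm)$, $i \in \IIj$, determine $\lm$.
\end{enumerate}
\end{prop}

\begin{proof}
The axioms hold for unprimed labels by Proposition \ref{pullback}, and for primed labels by construction. Proposition \ref{pullback} also shows that the condition in the definition of $\etil_{i'}$ is equivalent to
\begin{equation}\tag{$*_i$}
\Ftil_{-\ul{s}}b = 0 \quad (1 \leq s<i), \qquad \Etil_{\ul{s}}b = 0 \quad (2 \leq s<i).
\end{equation}

Let $b$ be a source. Then $(*_2)$ holds. If $(*_i)$ holds and $i \leq r$, then $\Etil_{\ul{i}}b = \etil_{i'}b = 0$. By \eqref{rule} it follows that $\Ftil_{-\ul{i}}b = \etil_ib = 0$, which gives $(*_{i+1})$. Finally, $(*_{r+1})$ says that $b$ is lowest in type $A_r$ and highest in type $A_{r-1}$, that is, $b = b_\lm$. All the $\etil_i$ raise the $\jmath$-weight, so they lead from any element to a source. This proves (1).

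We have $\vphi_1(b_\lm) = \lm_0 - \lm_{-1}$. For weight reasons, every nonzero $\Ftil_{\ul{i}}^nb_\lm$ satisfies $(*_i)$, so $\vphi_{i'}(b_\lm) = \lm_{i-1} - \lm_i$. Together with $\wtj(\lm)$, these numbers give all differences of consecutive coordinates of $\lm$. This proves (2).
\end{proof}

\subsection{Uniqueness}
For $\lm \in \Pj$, put $n_i = \vphi_i(b_\lm)$, and let $1_\lm$ be the projection onto the $\jmath$-weight $\wtj(\lm)$. Fixing an order of the factors, we define an operator on every object of $\Oj$ by
\[
\pi_\lm = 1_\lm \prod_{i \in \IIj} (1 - \ftil_i\etil_i)\bigl(\etil_i^{\,n_i}\ftil_i^{\,n_i} - \etil_i^{\,n_i+1}\ftil_i^{\,n_i+1}\bigr).
\]
In any $\jmath$-crystal basis, $\pi_\lm$ fixes the sources which have the same $\jmath$-weight and the same $\vphi_i$ as $b_\lm$, and kills all other elements of $\clB$. In $\bigsqcup_\mu \clB(\mu)$, it therefore fixes $b_\lm$ and kills everything else, by Proposition \ref{existence}.

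\begin{lem}\label{lattice}
Let $M$ be as in \eqref{isotypic}. Suppose that $\clL$ satisfies {\rm (B1)} and is stable under $\etil_i,\ftil_i$ for all $i \in \IIj$. Then $\clL = \bigoplus_\lm \clL(\lm) \otimes_\A \clX_\lm$ for some free $\A$-lattices $\clX_\lm \subset X_\lm$.
\end{lem}

\begin{proof}
Let $w_b^*$ be obtained from $w_b$ by reversing the order and replacing each $\ftil_i$ by $\etil_i$. For $b,b' \in \clB(\lm)$, the operator $w_{b'}\pi_\lm w_b^*$ sends $b$ to $b'$ and kills the other elements of $\bigsqcup_\mu \clB(\mu)$. By Nakayama's lemma, for each finite set $Y \subset \Pj$, these operators span $\prod_{\mu \in Y} \End_\A(\clL(\mu))$ over $\A$.

They also preserve $\clL$. So if a finite sum $\sum_b G(b) \otimes y_b$ lies in $\clL$, then so does $G(b') \otimes y_b$ whenever $b,b'$ belong to the same $\clB(\lm)$. This gives the decomposition, with $\clX_\lm = \{ y \mid G(b_\lm) \otimes y \in \clL \}$. The module $\clX_\lm$ is a direct summand of finite rank of a free module. Hence it is finitely generated and projective, and so free, as $\A$ is local.
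\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
By Proposition \ref{existence}, only uniqueness remains. Let $(\clL,\clB)$ satisfy (B1)--(B3) in $L(\lm)$ for all $i \in \IIj$. By Lemma \ref{lattice}, we may rescale so that $\clL = \clL(\lm)$. The $\jmath$-weight $\wtj(\lm)$ has multiplicity one, so after rescaling by a rational number we have $b_\lm \in \clB$. Then $\clB$ contains every $w_bb_\lm = b$. Since $\clB$ and $\clB(\lm)$ are both bases, they coincide.
\end{proof}

\begin{theo}\label{general}
The $\jmath$-crystal bases of $M \in \Oj$ are exactly its standard pairs. In particular, they exist, they are unique up to automorphisms of $M$, and they do not depend on the choice of the $G(b)$.
\end{theo}

\begin{proof}
Standard pairs are $\jmath$-crystal bases by Proposition \ref{existence}. Conversely, let $(\clL,\clB)$ be a $\jmath$-crystal basis, and decompose $\clL$ by Lemma \ref{lattice}. The image of $\pi_\lm$ on $\clL/q\clL$ is $b_\lm \otimes (\clX_\lm/q\clX_\lm)$. Since $\pi_\lm$ fixes or kills each element of $\clB$, this image has a basis $b_\lm \otimes Y_\lm$ contained in $\clB$. Applying the $w_b$, we see that $\clB$ contains the basis $\bigsqcup_\lm \clB(\lm) \otimes Y_\lm$, and hence equals it. Lifting each $Y_\lm$ to an $\A$-basis of $\clX_\lm$ gives the required isomorphism.
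\end{proof}

\subsection{Tensor products}
A crystal basis of a $\U$-module $N$ has the form $(\A \otimes_{\A_0} \ol{\clL'},\clB')$, where $(\ol{\clL'},\clB')$ is a crystal basis of some $\Bbbk$-form $\ol{N}$. If one defines it instead by Kashiwara's axioms over $\A$, this follows from the proofs of Lemma \ref{lattice} and Theorem \ref{general}, with $\Etil_j,\Ftil_j$ and ordinary weights in place of $\etil_i,\ftil_i$ and $\jmath$-weights.

\begin{proof}[Proof of Theorem \ref{ThmC}]
By Theorem \ref{general}, we may assume that $M = L(\lm)$ and that $(\clL,\clB)$ is the pull-back of a crystal basis $(\ol{\clL},\clB)$ of $\ol{M}$. If $M$ is embedded in $N'$, then $M \otimes N$ is embedded in $N' \otimes N$, and $(M \otimes N)_R = M_R \otimes_R N_R$. As $\Ul$ is a Hopf subalgebra, $\ol{M \otimes N} = \ol{M} \otimes \ol{N}$ as $\Ul$-modules. By (K2), $(\ol{\clL} \otimes \ol{\clL'},\clB \otimes \clB')$ is a crystal basis of this module. Its pull-back is $(\clL \otimes \clL',\clB \otimes \clB')$, which is a $\jmath$-crystal basis by Proposition \ref{standard} and Theorem \ref{general}. The last assertion is the case $M = \K$.
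\end{proof}

The explicit action of the Kashiwara operators on $\clB \otimes \clB'$ is read off from (K2) and Proposition \ref{pullback}.

\appendix
\section{Comparison of normalizations}\label{appx}
\subsection{The Kazhdan--Lusztig representatives}\label{KL}
In \cite[\S\S 7.4--7.7]{W20}, the primed operators are defined from the following data. Let $N$ be a tensor power of the vector representation. The parabolic Kazhdan--Lusztig basis $\{C_b\}$ of $N$ consists of $\jmath$-weight vectors, and $C_b$ represents the element $b$ of the usual crystal basis of $N$. A left cell gives $\Uj$-submodules $C' \subset C$, spanned by the $C_b$ with $b$ in subsets $B' \subset B$, such that $C/C'$ is irreducible. The role of $G(b)$ is played by the image of $C_b$ in $C/C'$, for $b \in B \setminus B'$.

We check that this is one of the choices allowed in Section \ref{jcry}. The $C_b$ form an $R$-basis of $N_R$. So the $\Ul$-submodule $\ol{C}$ has the basis $\ol{C_b}$, $b \in B$, and it meets the crystal lattice of $\ol{N}$ in the $\A_0$-span of this basis. Kashiwara operators preserve submodules, so these vectors represent a crystal basis of $\ol{C}$. The same holds for $\ol{C'}$. Hence the $\ol{C_b}$ with $b \in B \setminus B'$ represent a crystal basis of $\ol{C}/\ol{C'}$.

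Lemma \ref{split} identifies $C/C'$ with an embedded module $M$, in such a way that $C_R/C'_R = M_R$. Thus the images of these $C_b$ represent a pull-back in $M$. By Proposition \ref{standard}, it is isomorphic to $(\clL(\lm),\clB(\lm))$, where $\ol{M} \simeq S(\lm)$.

\subsection{Highest weights}
In \cite[\S\S 4.3, 5.2]{W20}, the labels $\lm$ are assigned through the eigenvalues of the operators $h_i = T_i \cdots T_2\,h_1\,T_2\inv \cdots T_i\inv$ on a highest weight vector $v$. Here $h_1 = e_1f_1 - qf_1e_1$, and $T_i$ is Lusztig's operator for the triple $(e_i,f_i,k_i)$. We show that our labels are the same. Put $\{n\} = pq^n + p\inv q^{-n}$, and let $v \in L(\lm)$ have $\jmath$-weight $\wtj(\lm)$. The claim is that
\[
h_iv = [l]\{a-l-1\}v, \qquad \text{where } l = \lm_0 - \lm_{-i}, \quad a = 2\lm_0 - \lm_{-i} - \lm_i.
\]

The vector $u = T_2\inv \cdots T_i\inv v$ spans the $\jmath$-weight space of $\wtj(\mu)$, where $\mu$ is obtained from $\lm$ by cycling $\lm_{\pm i}$ into the positions $\pm1$. After rescaling, $u$ therefore reduces to the extremal vector of $S(\lm)$ of weight $\mu$. That vector is killed by $F_{-\hf}$ and starts an $E_{-\hf}$-string of $l+1$ vectors. The same numbers describe $u$ under $\Uj_1$. Indeed, $L(\lm)$ is the direct sum of its eigenspaces for $k_1k_2^3,k_3,\ldots,k_r$, which commute with $\Uj_1$. Splitting these by Lemma \ref{split} gives strings \eqref{string} consisting of $\jmath$-weight vectors, and $u$ must be the top of one of them. So $k_1u = q^au$, $e_1u = 0$ and $f_1^lu \neq 0 = f_1^{l+1}u$.

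Write $e_1f_1^nu = d_nf_1^{n-1}u$, with $d_0 = d_{l+1} = 0$. The last relation in \eqref{relations} gives
\[
d_{n+1} - [2]d_n + d_{n-1} = -[2]\{a-3n+1\} \qquad (1 \leq n \leq l).
\]
Since $[l+1] \neq 0$, this system has only one solution, namely $d_n = [n][l+1-n]\{a-l-n\}$. As $h_1u = d_1u$, the claim follows.

\end{document}
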